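\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\dmu}{{\dot\mu}}
\newcommand{\dnu}{{\dot\nu}}
\newcommand{\drho}{{\dot\rho}}
\newcommand{\hmu}{{\hat\mu}}
\newcommand{\hnu}{{\hat\nu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\Large Exact string solitons on the Nambu-Poisson M5-brane,}\\[2mm]
{\bf\Large their Dirac strings and the Seiberg-Witten map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The BPS equations for string solitons on the M5-brane with a Nambu-Poisson
structure were solved by Furuuchi and Takimi to first order in the coupling
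$g$, for a static string orthogonal to the Nambu-Poisson directions. We solve
them exactly, for any number of parallel strings with arbitrary orientation and
velocity. The general non-degenerate solution is a harmonic function of four
shifted covariant coordinates, and it satisfies all the field equations. The
Dirac string of the perturbative soliton opens into a tube which contains the
M2-branes. We show that the accompanying change of topology of the
Nambu-Poisson manifold is unavoidable. The Seiberg-Witten map takes our
solutions, including their tensor field, to exact solutions of the ordinary
M5-brane equations at every value of the background flux.
\end{abstract}

\section{Introduction}

Membranes ending on a fivebrane are among the few interacting systems of
M-theory that can be examined from the worldvolume of either brane. A constant
three-form background brings the two points of view together, since the
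fivebrane can then be built out of membranes.

This was made concrete in Ref.\cite{HM,HIMS}, where the multiple membrane model
of Ref.\cite{BLG} with a Nambu-Poisson bracket was rewritten as an M5-brane
theory with a coupling $g$. That theory was conjectured to be related to the
ordinary M5-brane \cite{HSW,APPS,Bandos} in constant flux by a Seiberg-Witten
map \cite{SW}. Furuuchi and Takimi \cite{FT} tested the conjecture with the
self-dual string \cite{HLW}. They found the scalar field of the soliton to first
order in $g$, and matched it at that order with the solution of Michishita and
Youm \cite{Mich,Youm}. The comparison was extended to the BPS conditions, still
at first order, in Ref.\cite{Furuuchi}, and an all-order Seiberg-Witten map was
constructed in Ref.\cite{CFHT}. Ho, Ma and Yeh \cite{HMY} computed the first
correction to the tensor field. They left three questions open: the exact
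solution, the fate of the Dirac string, near which the expansion fails, and the
solution for a string lying along a Nambu-Poisson direction.

In this paper we answer these questions. We solve the BPS equations exactly for
strings of general orientation and velocity, and verify the field equations,
including the Gauss law. We obtain the one-centre soliton in closed parametric
form and show that its expansion in $g$ converges away from the Dirac string.
The Dirac string itself becomes a tube of finite radius, and we prove that no
asymptotically flat soliton is smooth on a connected Nambu-Poisson manifold,
unless the string lies entirely along the Nambu-Poisson directions. Finally, we
show that the agreement with the ordinary M5-brane is exact.

Our starting point is a known one. For the string of Ref.\cite{FT}, the BPS
equations are a Basu-Harvey equation \cite{BH} deformed by a constant
\cite{ChuSmith}, and the constant can be removed by a shift, as for the deformed
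Nahm equation \cite{Bak}. The continuum Nahm and Basu-Harvey equations are
linearized by a hodograph transformation \cite{Ward,Dun,HPS,HS}, and level sets
of harmonic functions have been used to describe splitting branes
\cite{KSS,HS}. For tilted or moving strings the BPS equations involve all three
gauge fields $B_0,B_1,B_2$, and part of our task is to show that a linearization
survives. On the ordinary side we use the target space rotation of
Ref.\cite{HH,Mor,Mich}.

\section{String solitons to all orders in $g$}

\subsection{Supersymmetry transformation and field equations}

We use the conventions of Ref.\cite{FT}. The worldvolume coordinates are $x^\mu$
($\mu=0,1,2$) and $y^\dmu$ ($\dmu=3,4,5$), the metric is mostly plus, and $M$
runs over all six values. We write $x_2$ for $x^2$. The bracket $\{F,G,H\}$ is
the Jacobian with respect to $y$, and $\br FG$ denotes the vector field
$\{F,G,\,\cdot\,\}$. The fermions and all transverse scalars except $\Phi=X^6$
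are set to zero. Put
\begin{equation}
Z^\dmu=y^\dmu+g\,b^\dmu,\qquad \varphi=\pm g\Phi ,
\end{equation}
where $b^\dmu=\frac12\e^{\dmu\dnu\drho}b_{\dnu\drho}$, and the sign is that of
the supersymmetry projection below. The covariant derivatives are
\begin{equation}
\D_\mu=\pa_\mu-gB_\mu^\dnu\pa_\dnu,\qquad
B_\mu^\dmu=\e^{\dmu\dnu\drho}\pa_\dnu b_{\mu\drho},\qquad
\D_\dmu=\tfrac12\e_{\dmu\dnu\drho}\br{Z^\dnu}{Z^\drho}.
\end{equation}
We abbreviate the covariant field strengths as
\begin{equation}
p_M=\D_M\varphi,\qquad
V=\{Z^3,Z^4,Z^5\}=1+g\cH_{345},\qquad
u_\mu^\dmu=\D_\mu Z^\dmu=\tfrac g2\e^{\dmu\dnu\drho}\cH_{\mu\dnu\drho}.
\end{equation}

A surface of constant $x^\mu$ will be called a leaf. On a leaf, Cramer's rule and
its exterior derivative give
\begin{equation}\label{cramer}
V\,d\varphi=p_\dmu\,dZ^\dmu,\qquad \br{Z^\dmu}{p_\dmu}=\br\varphi V .
\end{equation}

Gauge transformations are volume-preserving changes of $y$, so $y$ can be
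dispensed with. Locally, a configuration up to gauge is a set of functions
$x^\mu,Z^\dmu,\varphi$ on a six-manifold with $dx^0dx^1dx^2\ne0$, a volume form
$\Omega$, and three vector fields $\D_\mu$ which preserve $\Omega$ and obey
$\D_\mu x^\nu=\delta_\mu^\nu$. (Wedge signs are often omitted.) Indeed, one can
choose $y$ with $\Omega=dx^0dx^1dx^2\,d^3y$. Then $B_\mu$ is divergence-free,
hence locally a curl. In this language
\begin{equation}\label{bracket}
dx^0dx^1dx^2\,dF\,dG\,dH=\{F,G,H\}\,\Omega ,
\end{equation}
and each $\D_\mu$ is a derivation of the bracket.

The supersymmetry parameter obeys $\Gamma^{012345}\e=\e$. Complete $\cH$ to a
linearly self-dual three-form, with $\cH_{012}=\cH_{345}$. The variation of the
fermion \cite{HIMS,FT} is then
\begin{equation}\label{susy}
\delta\Psi=\Big(\D_M\Phi\,\Gamma^M\Gamma^6-\tfrac1{12}\cH_{MNP}\Gamma^{MNP}\Big)\e .
\end{equation}
The field equations are those of the membrane model \cite{BLG,HIMS}. With
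$Z^6=\varphi$ and $I=3,\dots,6$, they read\footnote{The overall sign in
(\ref{gauge}) is that of the Chern-Simons term. It is correlated with the
chirality of $\e$, since $x^0\to-x^0$ reverses both, and conventions differ in the
literature. Ours is fixed by requiring that the linearized equations be $d\cH=0$
for the form in (\ref{susy}). For example, the first equation acting on $Z^5$
gives $\pa_1\cH_{234}-\pa_2\cH_{134}=\pa_4\cH_{045}-\pa_3\cH_{053}$, and
self-duality gives $\cH_{045}=\cH_{123}$, $\cH_{053}=\cH_{124}$.}
\begin{gather}
\cE Z^I=0,\qquad \cE\equiv\D^M\D_M+L_3^2+L_4^2+L_5^2,\qquad
L_\dmu\equiv\br\varphi{Z^\dmu},\label{scalar}\\
[\D_1,\D_2]=\cJ_0,\quad [\D_2,\D_0]=-\cJ_1,\quad [\D_0,\D_1]=-\cJ_2,\qquad
\cJ_\mu\equiv\br{Z^I}{\D_\mu Z^I}.\label{gauge}
\end{gather}
The first equation of (\ref{gauge}) is the Gauss law.

\subsection{BPS equations for strings of general orientation}

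Let $c=\cos\alpha$, $s=\sin\alpha$, $C=\cosh\beta$, $S=\sinh\beta$, and introduce
the frame
\begin{equation}
e_\tau=Ce_0+Se_4,\quad e_\sigma=ce_1+se_5,\quad
e_v=Se_0+Ce_4,\quad e_w=-se_1+ce_5 .
\end{equation}
The worldsheet of the string is spanned by $e_\tau$ and $e_\sigma$.\footnote{The
symmetry $SO(1,2)\times SO(3)$ brings a timelike plane to this form whenever its
metric and the squared length of its $345$ projection can be diagonalized
together. This fails only for planes that meet the $012$ space in exactly one null
line. We do not treat that limiting case.} The case of Ref.\cite{FT} is
$\alpha=\beta=0$. The string lies along a Nambu-Poisson direction when $c=0$. For
the transverse directions we use the indices $\hmu=2,3,v,w$ and $i=3,v,w$. Two
combinations will recur:
\begin{equation}
\gamma=Cc,\qquad \gamma'=Ss .
\end{equation}

We impose $\Gamma^\tau\Gamma^\sigma\Gamma^6\e=\mp\e$. The expression (\ref{susy})
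is algebraically $SO(1,5)$ covariant in $\D_M\Phi$ and $\cH$. The BPS equations
are therefore the Lorentz transforms of those for $\alpha=\beta=0$
\cite{FT,HMY}:
\begin{equation}\label{BPSform}
p_\tau=p_\sigma=0,\qquad
g\cH=-\big(e^\tau e^\sigma\,p+\iota_p\omega_4\big).
\end{equation}
Here $p=p_\hmu e^\hmu$ and $\omega_4=e^2e^3e^ve^w$, and the dual frame is
$e^\tau=Ce^0-Se^4$, $e^\sigma=ce^1+se^5$, $e^v=Ce^4-Se^0$, $e^w=ce^5-se^1$.
Reading off the components with at least two dotted indices gives
\begin{equation}\label{BPS}
\begin{gathered}
p_0=-Sp_v,\quad p_4=Cp_v,\quad p_1=-sp_w,\quad p_5=cp_w,\quad
V=1-\gamma p_2+\gamma'p_3,\\
\begin{aligned}
(u_0^3,u_0^4,u_0^5)&=(sp_v,\ Scp_2-Csp_3,\ 0),\\
(u_1^3,u_1^4,u_1^5)&=(-Sp_w,\ 0,\ Csp_2+Scp_3),\\
(u_2^3,u_2^4,u_2^5)&=(\gamma p_3+\gamma'p_2,\ cp_v,\ Cp_w).
\end{aligned}
\end{gathered}
\end{equation}

\subsection{Exact solutions of the BPS equations}

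Consider the field-dependent coordinates
\begin{equation}\label{Y}
\begin{gathered}
\tau=Cx^0-SZ^4,\qquad \sigma=cx^1+sZ^5,\\
Y_2=x_2-\gamma\varphi,\quad Y_3=Z^3-\gamma'\varphi,\quad
Y_v=CZ^4-Sx^0,\quad Y_w=cZ^5-sx^1 .
\end{gathered}
\end{equation}
Define the four-vector $N=(1-\gamma p_2,\gamma p_3,\gamma p_v,\gamma p_w)$.
Substitution of (\ref{BPS}) gives
\begin{equation}\label{DY}
\D_2Y_\hmu=N_\hmu,\qquad \D_iY_2=-N_i,\qquad \D_iY_j=N_2\delta_{ij}.
\end{equation}
Next, let $\chi_0=SZ^3+s\varphi$ and $\chi_1=sZ^3-S\varphi$, and define
\begin{equation}\label{killing}
\pa_\tau=C\D_0+\br{Z^5}{\chi_0}=\D_\tau-sL_5,\qquad
\pa_\sigma=c\D_1+\br{\chi_1}{Z^4}=\D_\sigma-SL_4 .
\end{equation}
By (\ref{BPS}), these vector fields send $(x^0,x^1,x_2;Z^3,Z^4,Z^5;\varphi)$ to
\begin{equation}\label{action}
(C,0,0;\,0,S,0;\,0)\qquad\mbox{and}\qquad(0,c,0;\,0,0,s;\,0)
\end{equation}
respectively.

The map from $(x^0,x^1,Y_2,Y_3,Z^4,Z^5)$ to $(\tau,\sigma,Y)$ is linear with unit
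determinant. Expand the Jacobian of $(Y_2,Y_3,Z^4,Z^5)$ with respect to $(x_2,y)$
along the $x_2$ row, in which $\pa_2$ may be replaced by $\D_2$. The result is
$N_2^2+(\gamma p_3)^2+(cp_v)(\gamma p_4)+(Cp_w)(\gamma p_5)$, so that
\begin{equation}\label{jac}
d\tau\,d\sigma\,d^4Y=|N|^2\,\Omega .
\end{equation}
We call a solution non-degenerate where $N\neq0$. In the vacuum $N=(1,0,0,0)$.
For a non-degenerate solution $(\tau,\sigma,Y)$ are local coordinates. By
(\ref{action}), $\pa_\tau$ and $\pa_\sigma$ are the corresponding coordinate
vector fields, and $\varphi$ depends only on $Y$. Write
\begin{equation}
f_\hmu=\frac{\pa\varphi}{\pa Y_\hmu},\qquad
T(Y)=Y_2+\gamma\varphi(Y)=x_2,\qquad
W=|\nabla T|^2=1+2\gamma f_2+\gamma^2|f|^2 .
\end{equation}

Suppose first that $c\neq0$. On a leaf we have
$N_\hmu dY_\hmu=-\gamma(Vd\varphi-p_\dmu dZ^\dmu)=0$, so $N$ is normal to the
level sets of $T$. Since $N\cdot\nabla T=\D_2x_2=1$, we obtain
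\begin{equation}\label{sol}
N=\frac{\nabla T}{W},\qquad
p_\hmu=\frac{f_\hmu+\gamma|f|^2\delta_{\hmu2}}{W},\qquad
\Omega=W\,d\tau\,d\sigma\,d^4Y .
\end{equation}
All components of $\D_2$ are thus functions of $Y$, and its divergence with
respect to $\Omega$ is $\Box T/W$, where $\Box$ is the flat Laplacian in $Y$. This
divergence has to vanish. Hence
\begin{equation}\label{laplace}
\Box\varphi=0 .
\end{equation}
If $c=0$, then $W=1$ and (\ref{DY}) says $\D_\hmu Y_\hnu=\delta_{\hmu\hnu}$, so
(\ref{sol}) holds again. In this case (\ref{laplace}) is the field equation
$\cE\varphi=0$.

Conversely, let $\varphi(Y)$ be harmonic on an open set where $W\ne0$. Define
$x^\mu$ and $Z^\dmu$ by (\ref{Y}), and $p_\hmu$, $\Omega$ by (\ref{sol}). Then
(\ref{bracket}) gives
\begin{equation}\label{WV}
WV=1+\gamma f_2+\gamma'f_3,\qquad
W(\D_3,\D_4,\D_5)\varphi=(f_3,Cf_v,cf_w),
\end{equation}
in agreement with (\ref{BPS}). For $c\ne0$, define $\D_0$ and $\D_1$ by
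(\ref{killing}), and define $\D_2$ by $\D_2x^0=\D_2x^1=0$ and $\D_2Y=\nabla T/W$.
These obey $\D_\mu x^\nu=\delta^\nu_\mu$. They preserve $\Omega$, because
$\pa_\tau$, $\pa_\sigma$ and every $\br FG$ do so, and because $\Box T=0$.
Applying them to $Z^\dmu$ and $\varphi$ gives the remaining equations of
(\ref{BPS}). Once written in the form (\ref{BPS}), the $\D_\mu$ contain no inverse
power of $c$. At fixed $\varphi(Y)$ all the data are therefore smooth in $\alpha$,
and the case $c=0$ follows by continuity.

Together with the check in the next subsection, this proves the following.

\medskip\noindent
{\it Every harmonic function $\varphi(Y)$ defines, through (\ref{Y}), (\ref{sol})
and (\ref{BPS}), a half-BPS solution of the field equations wherever $W\neq0$.
Every non-degenerate solution of the BPS equations and the field equations is
locally of this form.}

\medskip
The multi-string solitons are
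\begin{equation}\label{multi}
\Phi=\sum_j\frac{m_j}{|Y-Y^{(j)}|^2},
\end{equation}
where $m_j$ is an integer multiple of the unit charge of Ref.\cite{HIMS,FT}. By
B\^ocher's theorem, these are the only harmonic functions which decay at
infinity, have finitely many singular points, and are bounded on one side near
each of them.

\subsection{Verification of the field equations}

For tensor fields the BPS conditions need not imply the field equations
\cite{HMY}, so we check them. By continuity in $\alpha$ we may take $c\neq0$.

We begin with (\ref{gauge}). From (\ref{BPS}),
\begin{gather*}
\cJ_0=\br{\chi_1}{p_v}+\br{Z^4}{u_0^4},\qquad
\cJ_1=-\br{\chi_0}{p_w}+\br{Z^5}{u_1^5},\\
\cJ_2=\br{Z^3}{u_2^3}+c\br{Z^4}{p_v}+C\br{Z^5}{p_w}+\br\varphi{p_2},\\
\D_2\chi_1=-cu_0^4,\qquad \D_2\chi_0=Cu_1^5,\qquad \D_1\chi_0=-(S^2+s^2)p_w .
\end{gather*}
The fields $\pa_\tau$ and $\pa_\sigma$ commute with $\D_\mu$, and
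$[\D_\mu,\br FG]=\br{\D_\mu F}G+\br F{\D_\mu G}$. Therefore (\ref{killing}) gives
\begin{align*}
c[\D_1,\D_2]&=\br{\D_2\chi_1}{Z^4}+\br{\chi_1}{cp_v}=c\cJ_0,\\
C[\D_2,\D_0]&=-\br{Cp_w}{\chi_0}-\br{Z^5}{\D_2\chi_0}=-C\cJ_1,\\
C[\D_0,\D_1]&=-\br{\chi_0}{u_1^5}-(S^2+s^2)\br{Z^5}{p_w}.
\end{align*}
Add $C\cJ_2$ to the last line, and use $Cu_2^3-Su_1^5=cp_3$ and
$Cp_2-su_1^5=c(1-V)$. The sum is $c\,(\br{Z^\dmu}{p_\dmu}-\br\varphi V)$, which
vanishes by (\ref{cramer}). This proves (\ref{gauge}).

For (\ref{scalar}), note that (\ref{killing}) gives $\D_\tau=sL_5$ and
$\D_\sigma=SL_4$ on functions of $Y$. On such functions
\begin{equation}
\cE=\D_2^2+\D_3^2+\D_v^2+\D_w^2+L_3^2+(CL_4)^2+(cL_5)^2 .
\end{equation}
Put $M_{\hmu\hnu}=N_\hmu\pa_\hnu-N_\hnu\pa_\hmu$, with derivatives taken in $Y$.
Eq.(\ref{DY}) says $\D_2=N\cdot\pa$ and $\D_i=M_{2i}$. Evaluating $L_\dmu$ on the
$Y$'s gives $L_3=M_{wv}$, $CL_4=M_{3w}$ and $cL_5=M_{v3}$. Thus each of the six
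$M_{\hmu\hnu}$ occurs once, and
\begin{equation}
\cE Y_\hnu=N\cdot\pa N_\hnu+N_\hmu\pa_\hnu N_\hmu-N_\hnu\,\pa\cdot N
=-\frac{N_\hnu\,\Box T}{W}=0 ,
\end{equation}
where we inserted $N=\nabla T/W$. Also $\cE x^\mu=0$ identically. For $c\ne0$,
$\varphi$ and $Z^\dmu$ are linear combinations of $x^\mu$ and $Y_\hmu$, so
(\ref{scalar}) follows.

\subsection{The one-centre soliton and its expansion in $g$}

Take $\Phi=m/|Y|^2$. For $c=0$ we may choose $y=(Y_3,Z^4,Z^5)$. If also $\beta=0$,
then $b^\dmu=0$ and $B_\mu=-u_\mu/g$, and all fields are independent of $g$. So for
a static string along a Nambu-Poisson direction, the zeroth order solution is
exact in this gauge.

Now let $c\neq0$, and write
\begin{equation}
\kappa=\pm g\gamma m,\qquad \zeta=Y_2,\qquad R^2=Y_iY_i,\qquad \rho^2=\zeta^2+R^2 .
\end{equation}
The function that appears in the zeroth order potential of Ref.\cite{FT} is
\begin{equation}\label{A}
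A(\zeta,R)=\frac\pi2+\tan^{-1}\frac\zeta R+\frac{\zeta R}{\rho^2},\qquad
dA=\frac{2R^2(R\,d\zeta-\zeta\,dR)}{\rho^4}.
\end{equation}
Define $a$ by the second of the equations
\begin{equation}\label{exact}
x_2=\zeta+\frac\kappa{\rho^2},\qquad a^3=R^3+3\kappa A(\zeta,R).
\end{equation}
From (\ref{A}),
\begin{equation}\label{CR}
\pa_R(a^3/3)=R^2\pa_\zeta T,\qquad \pa_\zeta(a^3/3)=-R^2\pa_RT .
\end{equation}
Hence the functions $\eta_i=aY_i/R$ are constant along $\nabla T$ and satisfy
$dT\,d^3\eta=W\,d^4Y$. It follows that $\Omega=dx^0dx^1dx^2\,d^3y$ if we define
$y$ by
\begin{equation}
(\eta_3,\eta_v,\eta_w)=(y^3,\ Cy^4-Sx^0,\ cy^5-sx^1).
\end{equation}
In these coordinates $a=|\eta|$ and $B_2=0$. The exact soliton is
\begin{equation}\label{fields}
\Phi=\frac m{\rho^2},\qquad
g\,(b^3,b^4,b^5)=\Big(\frac Ra-1\Big)\Big(\eta_3,\frac{\eta_v}C,\frac{\eta_w}c\Big)
+(\gamma'\varphi,0,0),
\end{equation}
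where $(\zeta,R)$ are determined by $(x_2,a)$ through (\ref{exact}). The fields
$B_0$ and $B_1$ are given by (\ref{killing}), with
$\pa_\tau=C\pa_0+S\pa/\pa y^4$ and $\pa_\sigma=c\pa_1+s\pa/\pa y^5$. Replacing $A$
by $A-\pi$ gives the solution with the opposite Dirac string.

To compare with perturbation theory, set $\alpha=\beta=0$, $r^2=x_2^2+a^2$ and
$A=A(x_2,a)$. Let $U=(r^{-2},A)$, regarded as a vector field in the variables
$(x_2,a^3/3)$. Inverting (\ref{exact}) gives, for any function $F$,
\[
F(\zeta,R)=F-\kappa\,U\cdot\pa F
+\kappa^2\big[(U\cdot\pa U)\cdot\pa F+\tfrac12U^kU^l\pa_k\pa_lF\big]+{\cal O}(\kappa^3).
\]
We find $b^\dmu=\mp m y^\dmu A/a^3+{\cal O}(g)$ and
\begin{equation}
\begin{split}
\Phi={}&\frac m{r^2}\pm gm^2\Big(\frac{2x_2}{r^6}+\frac{2A}{ar^4}\Big)\\
&+g^2m^3\Big(\frac{7x_2^2-5a^2}{r^{10}}+\frac{16x_2A}{ar^8}
+\frac{(x_2^2+5a^2)A^2}{a^4r^6}\Big)+{\cal O}(g^3).
\end{split}
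\end{equation}
The first line is the result of Ref.\cite{FT}.

The series converges for $|\kappa|<a^3/60$, whatever the value of $x_2$. To see
this, scale $a$ to 1 and consider the holomorphic map
\[
(\zeta,R)\mapsto\big(x_2-\kappa/\rho^2,\ (1-3\kappa A(\zeta,R))^{1/3}\big)
\]
on the complex polydisc $|\zeta-x_2|<\frac18$, $|R-1|<\frac18$. There
$|\zeta\pm iR|>r-\frac14\ge\frac34$. Integrating $dA$ from the centre gives
\[
|A|\le\pi+\frac{81}{256}\,\frac{r+5/4}{(r-1/4)^4}\le\pi+\frac94 .
\]
For complex $|\kappa|<1/60$ the image thus lies in the concentric polydisc of
radius $1/10$. By the Earle-Hamilton theorem \cite{EH}, the iterates converge to
a unique fixed point. As a bounded limit of holomorphic functions of $\kappa$,
this fixed point is holomorphic in $\kappa$.

\subsection{Fate of the Dirac string}

Throughout this subsection $c\neq0$. We take $\kappa>0$, since the reflection of
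$Y_2$ and $x_2$ reverses the sign of $\kappa$ and exchanges the two Dirac strings.
The only zero of $W$ is at $R=0$, $\zeta=(2\kappa)^{1/3}$. At this point $x_2$ and
$a$ take the values
\begin{equation}
x_*=\tfrac32(2\kappa)^{1/3},\qquad a_*=(3\pi\kappa)^{1/3}.
\end{equation}

We now determine the range of (\ref{exact}). The curves of constant $a$ are the
streamlines of potential flow past a four-dimensional Rankine half-body. Put
$\zeta=-R\cot\psi$. Then $A=\psi-\sin\psi\cos\psi$ increases from $0$ to $\pi$ on
$0<\psi<\pi$. For each $a>0$, the equation $R^3=a^3-3\kappa A(\psi)$ therefore
describes a single arc in the half-plane $R>0$. By (\ref{CR}), $x_2$ is strictly
monotonic along the arc, and it tends to $-\infty$ as $\psi\to0$. There are three
possibilities at the other end.
\begin{itemize}
\item If $a>a_*$, then $\zeta\to+\infty$, so $x_2\to+\infty$.
\item If $a<a_*$, then $R\to0$ at some $\psi<\pi$. The arc ends at the pole, and
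again $x_2\to+\infty$.
\item If $a=a_*$, then $R^3\sim2\kappa(\pi-\psi)^3$. The arc ends at the zero of
$W$, and $x_2\to x_*$.
\end{itemize}
On the negative $\zeta$ axis $a=0$, and $x_2$ increases over all of $\R$. The map
is analytic across this axis, because
$A/R^3=2\int_{-\infty}^\zeta(t^2+R^2)^{-2}dt$. Its Jacobian is $W$. So
$Y\mapsto(x_2,\eta)$ is an analytic diffeomorphism from the complement of the
half-axis $\{R=0,\ \zeta\ge0\}$ onto the complement of the wall
\begin{equation}
\{\,a=a_*,\ x_2\ge x_*\,\}.
\end{equation}

For $x_2<x_*$ the leaf misses the half-axis and is $\R^3$. For $x_2>x_*$ it meets
the half-axis at two points $\zeta_-<(2\kappa)^{1/3}<\zeta_+$, the positive roots
of $\zeta+\kappa/\zeta^2=x_2$. Near the half-axis,
$a^3-a_*^3=R^3(1-2\kappa/\zeta^3)+{\cal O}(R^5)$. Hence $\zeta_-$ closes the ball
$a<a_*$ into a three-sphere, while $\zeta_+$ closes the exterior $a>a_*$ into
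$\R^3$. We have shown:

\medskip\noindent
{\it The Dirac string is a tube of radius $a_*=(3\pi|g\gamma m|)^{1/3}$. In the
coordinates $y$, the soliton is analytic away from the wall of the tube, across
which $\gamma\varphi$ jumps by $\zeta_+-\zeta_-$. The wall is a coordinate
singularity for $x_2>x_*$. At $x_2=x_*$ the Nambu-Poisson manifold changes from
$\R^3$ to $\R^3\sqcup S^3$.}

\medskip
Inside the tube, as $x_2\to\infty$ at fixed $a$,
\begin{equation}
\Phi=\pm\frac{x_2}{g\gamma}+{\cal O}(x_2^{-1/2}),\qquad \rho^2\sim\frac\kappa{x_2}.
\end{equation}
This is a tilted Basu-Harvey funnel. The pole of $\Phi$ has moved to
$x_2=\infty$, and is replaced by linear growth along the string, as for the
non-commutative monopole \cite{GN}. The Nambu-Poisson volume of the sphere is
$4\pi a_*^3/3|\gamma|=4\pi^2|gm|$, which is proportional to the number of membranes
and independent of $\alpha$ and $\beta$. The same holds for the small sphere around
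each centre of (\ref{multi}), because $d^3y=*dT/\gamma$ on a leaf.

The two perturbative choices of Dirac string are not globally equivalent.
Replacing $A$ by $A-\pi$ is the volume-preserving map $a^3\to a^3-a_*^3$. The
resulting chart covers only the outside of the tube, and so omits the membranes.

One may ask whether some other, possibly degenerate, solution avoids the change
of topology. Consider any smooth solution of (\ref{BPS}) on the slice
$x^0=x^1=0$, taken to be $\R\times\R^3$. Assume that
\begin{itemize}
\item[(i)] the set $\{|x_2|\le\ell,\ |Y|\le\ell\}$ is compact for every $\ell$;
\item[(ii)] $\varphi\to0$ as $|Y|\to\infty$.
\end{itemize}
These conditions say that the brane has no edge and is asymptotically flat. They
allow $\varphi$ to grow along a tube as above.

Given $\varepsilon>0$, choose $\ell$ so that $|\varphi|<\varepsilon$ for
$|Y|\ge\ell$. A point with $|Y|=\ell$ has $|x_2|<\ell+|\gamma|\varepsilon$. So a
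leaf with $|x_2|\ge\ell+|\gamma|\varepsilon$ does not meet $|Y|=\ell$. Being
connected and non-compact, it lies entirely in $|Y|>\ell$, by (i). It follows
that the set $\{|\varphi|\ge\varepsilon\}$ is compact.

On the slice, the three-form
$\Xi=\iota_{\D_2}(dx_2\,d^3y)-\gamma^{-1}dY_3\,dY_v\,dY_w$ is closed. Expanding
the determinant as in (\ref{jac}) gives
\begin{equation}
d\varphi\wedge\Xi=\big[p_2-(p_2N_2-\gamma p_ip_i)\big]dx_2\,d^3y
=\gamma\,p_\hmu p_\hmu\,dx_2\,d^3y .
\end{equation}
Let $F$ be a smooth function which vanishes on $(-\infty,\varepsilon]$ and has
$F'>0$ elsewhere. Stokes' theorem for $F(\varphi)\,\Xi$ shows that $p=0$ where
$\varphi>\varepsilon$. There $V=1$, so $d\varphi=0$ by (\ref{cramer}). A non-empty
component of $\{\varphi>\varepsilon\}$ would then be both open and closed, which
contradicts compactness. The same argument applies to $-\varphi$, and
$\varepsilon$ is arbitrary. We conclude:

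\medskip\noindent
{\it For $c\neq0$, every smooth BPS solution on $\R\times\R^3$ which obeys (i) and
(ii) has $\Phi=0$.}

\medskip\noindent
The proof holds with $\R^3$ replaced by any connected non-compact
three-manifold.

\subsection{Seiberg-Witten map}

The all-order Seiberg-Witten map \cite{CFHT,JS} is built on the passage from $y$
to the covariant coordinates $Z$. We need only its gauge-invariant content. Where
$V\neq0$, use $(x,Z)$ as coordinates and define
\begin{equation}\label{SWmap}
\Phi^{\rm ord}(x,Z)=\Phi(x,y),\qquad
H^{\rm ord}_{345}=\frac{\cH_{345}}V,\qquad
H^{\rm ord}_{\mu\dnu\drho}=\frac{\cH_{\mu\dnu\drho}}V .
\end{equation}
These are invariant under volume-preserving changes of $y$. The statement that
$\D_\mu$ preserves $\Omega$ becomes $\pa_\mu(1/V)+\pa_\dnu(u_\mu^\dnu/V)=0$, which
is the ordinary Bianchi identity $(dH^{\rm ord})_{\mu345}=0$. To first order,
(\ref{SWmap}) gives $\Phi=\Phi^{\rm ord}+gb^\dmu\pa_\dmu\Phi^{\rm ord}$ and
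$\cH=H^{\rm ord}+g\,\pa_\dmu(b^\dmu H^{\rm ord})$, as in
Ref.\cite{HIMS,FT,Furuuchi}.

For our solutions, $gH^{\rm ord}$ consists of the corresponding components of the
closed three-form
\begin{equation}\label{bfH}
{\bf H}=-\big(d\tau\,d\sigma\,d\varphi+*d\varphi\big),
\end{equation}
where $*$ is the flat Hodge star in $Y$. To check this, take $e^M=(dx^\mu,dZ^\dmu)$,
$k=(\gamma,\gamma',0,0)$ and $f=f_\hmu e^\hmu$. Then $dY_\hmu=e^\hmu-k_\hmu d\varphi$,
and (\ref{WV}) gives $1+k\cdot f=WV$ and $d\varphi=f/WV$. Also
\[
*d\varphi=\iota_f\omega_4-d\varphi\wedge\iota_k\iota_f\omega_4
=\frac{\iota_f\omega_4+|f|^2\iota_k\omega_4}{WV}.
\]
Comparing with (\ref{BPSform}) and (\ref{sol}), we get
\[
W(g\cH-V{\bf H})=|f|^2\big(\gamma'\iota_3\omega_4-\gamma\,e^\tau e^\sigma e^2\big).
\]
In each of $\gamma'\iota_3\omega_4$ and $\gamma\,e^\tau e^\sigma e^2$, the only term
with two or more dotted indices is $-\gamma\gamma'e^2e^4e^5$. These terms cancel,
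as required.

We now show that (\ref{bfH}) gives an exact solution of the ordinary M5-brane. Fix
$0<\theta<\pi/2$, and write $s_\theta=\sin\theta$, $c_\theta=\cos\theta$. In flat
space with Cartesian coordinates $x^0,\dots,x^5,X^6$, consider
\begin{equation}\label{ordinary}
\begin{gathered}
x^\dmu=c_\theta Z^\dmu,\qquad X^6=g\cot\theta\,\Phi,\\
H=-\sin\theta\,dx^0dx^1dx^2-\tan\theta\,dx^3dx^4dx^5+\frac{c_\theta^2}{s_\theta}\,{\bf H}.
\end{gathered}
\end{equation}
For $\varphi=0$ this is the flat brane with constant non-linearly self-dual flux
\cite{SW,Mich}.

We use the following standard form of the M5-brane equations
\cite{HSW,APPS,Bandos}. Suppose that the brane contains a straight spacelike
direction $\sigma'$, along which it is invariant, and write $H=F\wedge d\sigma'+K$.
Then the equations reduce to those of the D4-brane Born-Infeld action. Let
${\cal M}_{mn}$ be the induced metric plus $F_{mn}$ in the other five directions,
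and ${\cal M}^{mn}$ its inverse. In static gauge, with coordinates $(\tau',Y)$ and
one transverse scalar $X'$, the equations are $dF=dK=0$ together with
\begin{equation}\label{DBI}
K=-\tfrac12\sqrt{-\det{\cal M}}\,{\cal M}^{[mn]}\iota_n\iota_m(d\tau'd^4Y),\qquad
\pa_m\big(\sqrt{-\det{\cal M}}\,{\cal M}^{(mn)}\pa_nX'\big)=0 .
\end{equation}
The first equation of (\ref{DBI}) is the non-linear self-duality relation.

Regard $(\tau,\sigma,Y,\varphi)$ as linear coordinates on the seven-dimensional
target space, and put $n_\tau^2=1+s_\theta^2S^2$, $n_\sigma^2=1-s_\theta^2s^2$. The
vectors $\pa_\tau,\pa_\sigma,\pa_\varphi$ are mutually orthogonal, with squared
norms $-n_\tau^2$, $n_\sigma^2$, $(n_\tau n_\sigma/s_\theta)^2$. The Cartesian
coordinates along them are
\begin{equation}
\tau'=\frac{Cx^0-c_\theta^2SZ^4}{n_\tau},\quad
\sigma'=\frac{cx^1+c_\theta^2sZ^5}{n_\sigma},\quad
X'=\frac{n_\tau n_\sigma}{s_\theta}\varphi
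+\frac{s_\theta(\gamma Y_2+c_\theta^2\gamma'Y_3)}{n_\tau n_\sigma}.
\end{equation}
The target metric is $-d\tau'^2+d\sigma'^2+dX'^2+h$, where
\[
h=dY_2^2+c_\theta^2dY_3^2
-\frac{s_\theta^2(\gamma\,dY_2+c_\theta^2\gamma'dY_3)^2}{n_\tau^2n_\sigma^2}
+\frac{c_\theta^2}{n_\tau^2}dY_v^2+\frac{c_\theta^2}{n_\sigma^2}dY_w^2,
\qquad \det h=\frac{c_\theta^8}{n_\tau^4n_\sigma^4}.
\]
Direct expansion gives
$s_\theta^2\gamma\,dx^0dx^1+s_\theta^2c_\theta^2\gamma'dZ^4dZ^5+c_\theta^2d\tau\,d\sigma
=n_\tau n_\sigma\,d\tau'd\sigma'$. With this identity, (\ref{ordinary}) becomes
\begin{equation}\label{Hsplit}
H=-s_\theta\,dx^0dx^1dY_2-s_\theta c_\theta^2\,dY_3\,dZ^4dZ^5
-\frac{n_\tau n_\sigma}{s_\theta}\,d\tau'd\sigma'd\varphi
-\frac{c_\theta^2}{s_\theta}*\!d\varphi .
\end{equation}
Contract with $\pa_\sigma/n_\sigma$, and use
$n_\tau^2dx^0=Cn_\tau d\tau'+c_\theta^2S\,dY_v$ and
$n_\tau^2dZ^4=Sn_\tau d\tau'+C\,dY_v$. This gives
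\begin{equation}
F=d\tau'\wedge dX'+\cB,\qquad \cB=dY_v\wedge\varpi,\qquad
\varpi=\frac{s_\theta c_\theta^2}{n_\tau^2n_\sigma}(Sc\,dY_2+Cs\,dY_3),
\end{equation}
which is a BIon \cite{CM,Gibbons} in a constant magnetic field $\cB$.

For a field of this form, block inversion of ${\cal M}$ gives
\[
-\det{\cal M}=\det(h+\cB),\qquad
{\cal M}^{\hmu\hnu}=[(h+\cB)^{-1}]^{\hmu\hnu},\qquad
{\cal M}^{[\tau'\hmu]}=G^{\hmu\hnu}\pa_\hnu X' .
\]
Here $G^{-1}$ is the symmetric part of $(h+\cB)^{-1}$, that is,
\[
G=h-\cB h^{-1}\cB=h+|\varpi|_h^2\,dY_v^2+\frac{n_\tau^2}{c_\theta^2}\,\varpi^2 .
\]
On the $23$ block, $h^{-1}={\rm diag}(1,c_\theta^{-2})+\tan^2\!\theta\;kk^T$. From
this, $|\varpi|_h^2=c_\theta^2(n_\sigma^{-2}-n_\tau^{-2})$. We also have
\[
(\gamma\,dY_2+c_\theta^2\gamma'dY_3)^2-c_\theta^2(Sc\,dY_2+Cs\,dY_3)^2
=n_\tau^2\big(c^2dY_2^2-c_\theta^2s^2dY_3^2\big).
\]
These two relations, and $\det(h+\cB)^2=\det h\,\det G$, yield
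\begin{equation}\label{G}
G_{\hmu\hnu}=\frac{c_\theta^2}{n_\sigma^2}\,\delta_{\hmu\hnu},\qquad
\sqrt{\det(h+\cB)}\;G^{\hmu\hnu}=\frac{c_\theta^2}{n_\tau n_\sigma}\,\delta^{\hmu\hnu}.
\end{equation}

By (\ref{G}), the second equation of (\ref{DBI}) is $\Box\varphi=0$. The first
gives $K=K_0-(c_\theta^2/s_\theta)*\!d\varphi$, where $K_0$ is constant and
independent of $\varphi$. The $\varphi$-dependent term agrees with (\ref{Hsplit}).
The constant agrees too, because the flat brane $\varphi=0$ is a solution. Finally,
$dH=0$ because $\varphi$ is harmonic. This proves:

\medskip\noindent
{\it For every harmonic $\varphi$, every $\alpha$ and $\beta$, and every
$0<\theta<\pi/2$, the fields (\ref{ordinary}) solve the non-linear equations of the
ordinary M5-brane. Up to the constant rescalings in (\ref{ordinary}), the scalar
field and the ten components $H_{345}$, $H_{\mu\dnu\drho}$ of the fluctuation are
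exactly the Seiberg-Witten image of the Nambu-Poisson solution.}

\medskip
For $\alpha=\beta=0$ we have $X'=X^6/c_\theta\pm\tan\theta\,(c_\theta Y_2)$, up to an
overall sign. The coordinate $c_\theta Y_2$ is the rotated coordinate of
Ref.\cite{Mich,Youm}, and (\ref{ordinary}) is their solution. The normalization
$X^6=\Phi$ corresponds to
\begin{equation}
g=\tan\theta ,
\end{equation}
whose first order form is the relation $g=\theta+{\cal O}(\theta^2)$ of
Ref.\cite{FT}. The agreement does not depend on that normalization, and it
persists as $\theta\to\pi/2$, which is the large-flux regime of Ref.\cite{CFHT}.
Note that (\ref{ordinary}) is regular in the coordinates $Y$ also where $W=0$. The
change of topology belongs to the Nambu-Poisson description alone.

\section{Summary and future directions}

We have reduced the BPS equations for parallel strings on the Nambu-Poisson
M5-brane to the Laplace equation, for general orientation and velocity, and
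verified that the solutions obey all the field equations. The soliton of
Ref.\cite{FT} is given to all orders by (\ref{exact}) and (\ref{fields}). Its Dirac
string is a tube of radius $(3\pi|gm|)^{1/3}$, in which a three-sphere of
quantized volume splits off from the Nambu-Poisson manifold. No smooth
asymptotically flat soliton avoids such a splitting when $c\neq0$. The comparison
with the ordinary M5-brane, previously made to first order for one orientation,
holds exactly and at finite flux.

Our analysis is classical and concerns a single transverse scalar. It would be
interesting to know whether string junctions, which require several scalars and
preserve less supersymmetry, can be linearized in a similar way.

The soliton is singular only at the neck $W=0$. The non-commutative monopole of
Ref.\cite{GN} is smooth, and the proof of our non-existence result does not apply
to it, since that proof uses the connectedness of a classical leaf. This suggests
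that a quantized Nambu bracket should resolve the neck. The solutions found here
provide the classical limit which such a quantization would have to reproduce.

\end{document}
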